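# Collision Networks and Extensive Topological Entropy in Dilute Gases with Smooth Pair Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ identical particles on a flat torus which interact through a smooth radial potential of finite range. The potential may be any nonzero one, and it may have a repulsive singularity. In dimension $d\ge3$ we prove that, at every positive energy per particle and every small density, the topological entropy is at least $cN$ in the thermodynamic limit. For bounded nonnegative potentials that are positive at the origin, the order $N$ is exact. A corresponding bound is proved in the plane. The orbits follow a periodic network of collisions in space-time, with a choice between two impact parameters at each collision. A multiscale resampling argument produces exponentially many choices whose effect on the network is uniformly small. The results are applied to soft spheres and truncated Lennard-Jones potentials.

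*Mathematics Subject Classification:* 37B40; 37J46; 70F45; 82C05.

## 1 Introduction

Since the work of Krylov [10], the instability of molecular collisions has been central to the dynamical approach to statistical mechanics. Simulations and kinetic theory indicate that this instability is extensive: the dynamical entropy of a gas should be proportional to the number of particles [14, 21]. The mathematical problem is discussed in [18]. For hard spheres, rigorous results on entropy in the thermodynamic limit go back to Sinai and Chernov [19]; see the survey [3]. They depend on the dispersing geometry of hard collisions. A smooth potential does not in general have this geometry, and it can produce stable motions [4, 16]. Here we prove extensivity of the topological entropy for smooth potentials.

The system is given by the Hamiltonian

$$
H=\frac12\sum_{i=1}^N|p_i|^2+\sum_{i<j}\phi(|q_i-q_j|),\qquad q_i\in\mathbb R^d/L\mathbb Z^d,\quad p_i\in\mathbb R^d, \tag{1.1}
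$$

where $d\ge2$ and $L>2$. Two hypotheses are imposed on the potential.

- **(A1)** $\phi\in C^\infty(0,\infty)$ vanishes for $r\ge1$ and is not identically zero.
- **(A2)** Either $\phi(|q|)$ extends smoothly to $q=0$, or $\phi(r)\to+\infty$ as $r\to0$.

No sign or monotonicity condition is required. Write $\rho=N/L^d$ for the density and $E>0$ for the energy per particle. The invariant set $\{H=NE,\ \sum p_i=0\}$ is compact, and $h_{\rm top}$ denotes the topological entropy of the flow on it.

The closest earlier constructions shadow chains of point collisions. They were developed for fixed centres in [2, 9], and for moving bodies in Bolotin's theory of degenerate billiards [1]. We use the same starting point. In that theory the permitted size of the bodies depends on the chain, or on an $\ell^\infty$ bound for the inverse of a Hessian. Likewise, hyperbolic sets of a billiard persist for sufficiently steep potentials [15], but the steepness depends on the set. Neither result gives a bound for a fixed potential and a fixed density as $N\to\infty$.

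Under (A1) and (A2) we obtain the following.

- If $d\ge3$, then $h_{\rm top}\ge cN$ for every $E>0$, every small $\rho$ and all large $N$. The constant $c>0$ is independent of $N$ and $\rho$.
- If $d=2$, then $h_{\rm top}\ge c\sqrt\rho\,N$ for almost every $E>0$, every small $\rho$ and all $N=mn^2$, where $m$ is a fixed integer.

To our knowledge these are the first extensive lower bounds for a gas with a general smooth interaction. They do not concern the entropy of the Liouville measure, whose positivity we do not address.

The main obstacle comes from the conservation laws. They force a network of collisions to have long-wave deformations of arbitrarily small stiffness. We construct a network, resembling an orbit of a lattice gas [5], whose linearized equations are elliptic in space-time. Their inverse is then a singular integral operator, so small local errors can add up over all scales. We control each scale by a sensitivity estimate and concentration of measure, as in stochastic homogenization (see, e.g., [6]). Exceptional regions are removed by a variant of the resampling method of Moser and Tardos [7, 13].

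Section 2 recalls the standard results that we use. Section 3 contains the theorems and their proofs, and Section 4 treats concrete potentials.

## 2 Previous results

### 2.1 Two-body scattering

Let $J$ be the rotation of the plane by $\pi/2$. Consider two particles whose relative position before the encounter is $wt+bJw/|w|$, where $|w|=2v$. Put

$$
\psi(r)=r^2\big(1-\phi(r)/v^2\big).
$$

For $b\ne0$ let $r_0(b)$ be the largest root of $\psi(r)=b^2$. We call $b$ *regular* if $\psi'(r_0(b))>0$. This is an open condition. For regular $b$ the particles separate after a finite time, and their outgoing lines depend smoothly on $(w,b)$. The relative velocity is rotated by

$$
\Theta(b)=\pi-2b\int_{r_0(b)}^\infty\frac{dr}{r\sqrt{\psi(r)-b^2}}\quad(b>0),\qquad \Theta(-b)=-\Theta(b). \tag{2.1}
$$

See [11, §18]. If $y=\sqrt{\psi(r)}$ has positive derivative on $[r_0(b),\infty)$, then (2.1) can be written as

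$$
\Theta(b)=-2b\int_b^\infty\frac{d\log(r/y)}{dy}\,\frac{dy}{\sqrt{y^2-b^2}}. \tag{2.2}
$$

The Abel transform appearing here is injective on continuous functions of compact support.

Let $\mathcal C$ be the set of critical values of $\phi$, together with $\phi(0)$ when $\phi$ is bounded. By Sard's theorem, $\mathcal C$ has measure zero.

### 2.2 Singular integrals, concentration and entropy

The first result is the lattice form of the Mikhlin multiplier theorem [20, Chapters I and VI].

**Theorem 2.1.** *Let $\hat K$ be a matrix function on $(\mathbb R/2\pi\mathbb Z)^3$, smooth away from $0$, with $|\partial^\alpha\hat K(\kappa)|\le C_\alpha|\kappa|^{-|\alpha|}$ for all $\alpha$. Then its kernel satisfies $|K(x)|\le C(1+|x|)^{-3}$, and convolution with $K$ is bounded on $\ell^q(\mathbb Z^3)$ for $1<q<\infty$.*

**Theorem 2.2** (McDiarmid [12])**.** *Let $Z$ be a real function of finitely many independent variables. Suppose that changing the $i$th variable changes $Z$ by at most $c_i$. Then*

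$$
\mathbb P(|Z-\mathbb EZ|>t)\le2\exp\Big(-2t^2\Big/\sum c_i^2\Big).
$$

We also use the definition of topological entropy by separated sets, its additivity under products, and the variational principle [8]. Ruelle's inequality [17] bounds the entropy of a compactly supported ergodic measure of a smooth flow by the sum of its positive Lyapunov exponents.

## 3 Main results

A simple upper bound identifies the order to be expected.

**Proposition 3.1.** *If $\phi$ is bounded, $\phi\ge0$ and $\phi(0)>0$, then $h_{\rm top}\le C(1+E)N$, where $C$ depends only on $\phi$ and $d$.*

*Proof.* Divide the torus into cubes of side comparable to a small constant, so that $\phi\ge\phi(0)/2$ for any two points of one cube. The occupation numbers satisfy $\sum n_Q(n_Q-1)\le4NE/\phi(0)$. Hence at most $C(1+E)N$ pairs interact at any time. The linearized vector field therefore has trace norm at most $C(1+E)N$. This bounds the growth rate of volumes of every dimension, and so the sum of the positive exponents. Ruelle's inequality and the variational principle finish the proof. ∎

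The two theorems below are the main results.

**Theorem 3.2.** *Assume (A1) and (A2), and let $d\ge3$ and $E>0$. There are $\rho_0,c>0$ such that, for each $\rho\in(0,\rho_0]$,*

$$
h_{\rm top}\ge cN
$$

*for all sufficiently large $N$, with $L=(N/\rho)^{1/d}$.*

**Theorem 3.3.** *Assume (A1) and (A2), and let $d=2$, $E>0$ and $2E\notin\mathcal C$. There are $m\in\mathbb N$ and $\rho_0,c>0$ such that*

$$
h_{\rm top}\ge c\sqrt\rho\,N
$$

*whenever $N=mn^2$ with $n\in\mathbb N$ and $\rho=N/L^2\le\rho_0$.*

**Remark 3.4.**

(i) On the orbits constructed below, each particle interacts with at most one other at a time, at a distance bounded from below. The Lyapunov exponents on the closure of these orbits are therefore bounded uniformly in $N$. By the variational principle and Ruelle's inequality, there is an ergodic measure with at least $c'N$ positive exponents, where $c'>0$ is independent of $N$.

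(ii) Theorem 3.2 is deduced from Theorem 3.3 by placing planar gases in parallel planes. The finite range of $\phi$ is used both there and in the planar construction.

We now work in the plane, with $v=\sqrt{2E}$. Constants $C$ depend only on $\phi$, $v$ and the choice made in the next lemma. Small parameters $\delta\ge\varepsilon\ge\sigma$ will be chosen in that order, independently of $n$.

### The collision network

**Lemma 3.5.** *If $v^2\notin\mathcal C$, there are $\chi\in(0,\pi/2)$ with $\tan\chi\in\mathbb Q$ and regular impact parameters $b_1\ne b_2$ such that*

$$
\Theta(b_s)\equiv\chi\pmod\pi,\qquad\Theta'(b_s)\ne0,\qquad s=1,2.
$$

*Proof.* Every $b>1$ is regular, with $\Theta(b)=0$. Let $(b_*,\infty)\subset(0,\infty)$ be the maximal such interval of regular values, and let $r_*=\lim_{b\downarrow b_*}r_0(b)$. Then $\psi'>0$ on $(r_*,\infty)$. There are three cases.

If $b_*>0$, then $r_*>0$, because $\psi(r)\le Cr^2$. Maximality gives $\psi'(r_*)=0$. By (2.1) and Fatou's lemma, $\Theta(b)\to-\infty$ as $b\downarrow b_*$.

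If $b_*=0<r_*$, then $\phi(r_*)=v^2$. Since $v^2\notin\mathcal C$, we have $\psi'(r_*)>0$. Hence $\Theta(b)\to\pi$ as $b\downarrow0$. Thus $\Theta$ takes every value in $(0,\pi)$ for $b>0$, and every value in $(-\pi,0)$ for $b<0$.

If $b_*=r_*=0$, then $\phi<v^2$ everywhere, so $\phi$ is bounded and $\phi(0)<v^2$. The function $\log(r/y)$ is smooth on $y\ge0$ and vanishes for $y\ge1$. Formula (2.2) gives $\Theta(b)\to0$ as $b\downarrow0$. It also gives $\Theta\not\equiv0$, since $\phi\not\equiv0$.

In each case an interval of values modulo $\pi$ is attained at least twice. By Sard's theorem we can choose such a value, outside $(\pi/2)\mathbb Z$, at which the derivatives are nonzero. Nearby values have the same property, so its tangent can be made rational. Changing the sign of both impact parameters if necessary, we get $\chi\in(0,\pi/2)$. ∎

Write $\tan\chi=n_1/n_2$ with $n_1,n_2\in\mathbb N$. Define the following data, with period four in $k\in\mathbb Z$.

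| $k$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $v_k/v$ | $(\cos\chi,-\sin\chi)$ | $(1,0)$ | $(\cos\chi,\sin\chi)$ | $(1,0)$ |
| $\tau_k$ | $1$ | $2\cos\chi$ | $1$ | $2\cos\chi$ |
| $c_k$ | $(1,0)$ | $(1,1)$ | $(0,1)$ | $(1,1)$ |

The invertible linear map $\Lambda z=2z_1v_0+2z_2v_2$ satisfies $\Lambda c_k=2\tau_kv_k$.

The network has vertices $(k,z)\in\mathbb Z\times\mathbb Z^2$, and $k$ is called the *level*. The vertex $(k,z)$ is placed at the space-time point $(t_k,o_k+\Lambda z)$, where

$$
t_0=0,\quad o_0=0,\qquad t_{k+1}=t_k+\tau_k,\quad o_{k+1}=o_k-\tau_kv_k.
$$

Two straight edges leave $(k,z)$. One goes to $(k+1,z)$ with velocity $-v_k$, and the other to $(k+1,z+c_k)$ with velocity $v_k$. The edges leaving level $k$ form *layer* $k$. We write $v_e$ and $\tau_e$ for the velocity and duration of an edge $e$.

Each vertex receives two opposite velocities and emits two opposite velocities. The network is connected and periodic. Its edges meet only at vertices, because each $c_k$ is primitive.

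Let $\Pi\subset\mathbb Z^2$ be generated by $nn_1(1,1)$ and $nn_2(-1,1)$. Then $\Lambda\Pi=L'\mathbb Z^2$ with $L'=4nn_1v\cos\chi$. Modulo $\Pi$, each layer has $N=mn^2$ edges, where $m=4n_1n_2$.

Multiplying lengths and times by $\sigma=L'/L$ turns (1.1) into the system with potential $\phi(r/\sigma)$ on the torus of side $L'$. Velocities are unchanged, and

$$
\sigma=v\sqrt{2\rho\sin2\chi}. \tag{3.1}
$$

We work with this rescaled system. The original entropy is $\sigma$ times the rescaled one.

The *cell* $x=(i,z)\in\mathbb Z^3$ consists of the vertices $(4i+k,z)$, $0\le k\le3$, and the eight edges leaving them. We identify $\Pi$-periodic fields with fields on the group

$$
\Gamma=\mathbb Z\times(\mathbb Z^2/\Pi).
$$

Balls in the quotient metric on $\Gamma$ are denoted by $B(x,r)$.

### The equations for an orbit

Assign a symbol $s_a\in\{1,2\}$ to each vertex $a$. Move $a$ by $u_a=(\theta_a,\xi_a)\in\mathbb R\times\mathbb R^2$ to a point $(T_a,X_a)$. Give each edge a velocity $p_e=v_e+g_e$ with $|g_e|\le\delta$. All these data are $\Pi$-periodic.

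At a vertex of level $k$, let $w\approx2v_{k-1}$ and $w'\approx2v_k$ be the differences of the incoming and of the outgoing velocities. The angle from $w$ to $w'$ is close to $\pm\chi$, with a sign depending only on $k$. By Lemma 3.5 and the implicit function theorem, there is an impact parameter $b$ near $\pm b_{s_a}$ whose deflection at relative speed $|w|$ equals this angle modulo $\pi$. It is a smooth function of $(w,w')$.

Take the two-body solution with the given incoming velocities, whose incoming relative position is

$$
w(t-T_a)+\sigma bJw/|w|,
$$

and whose centre of mass is at $X_a$ at time $T_a$. If the four velocities at $a$ conserve energy and momentum, then its outgoing velocities are the prescribed ones. Which particle takes which outgoing edge depends only on $k$ and $s_a$. For $|t-T_a|\ge C\sigma$ the particles move on the lines

$$
t\longmapsto X_a+\sigma y_{a,e}+p_e(t-T_a).
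$$

The offsets $y_{a,e}$ depend on $s_a$ and are smooth functions of $(w,w')$. They are defined whether or not the conservation laws hold.

For an edge $e$ from $a$ to $a'$, put $G_e=(\nabla u)_e=u_{a'}-u_a$, and let $G_e^0$ be its time component. Define $D_e(\theta,\xi)=\xi-\theta v_e$. The two lines attached to $e$ coincide exactly when

$$
\tau_eg_e=D_eG_e+f_e,\qquad f_e=\sigma(y_{a',e}-y_{a,e})-G_e^0g_e. \tag{3.2}
$$

With $f_e^0=|g_e|^2/2$, set

$$
S_e=D_e^{\rm T}g_e-(f_e^0,0)=\Big(-\tfrac12(|p_e|^2-v^2),\ p_e-v_e\Big).
$$

The conservation laws, and the required values of total energy and momentum, are expressed by

$$
\sum_{e\text{ enters }a}S_e=\sum_{e\text{ leaves }a}S_e,\qquad\sum_{e\in(\text{layer }k)/\Pi}S_e=0 \tag{3.3}
$$

for all $a$ and $k$.

**Lemma 3.6.** *Let $\delta$ and $\sigma$ be small. Every $\Pi$-periodic solution of (3.2) and (3.3) with $|G_e|,|g_e|\le\delta$ gives an orbit of the rescaled $N$-particle system, defined for all time, with energy $NE$ and momentum zero.*

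*Proof.* Work in the universal cover. The two-body solutions join the edges into chains, each containing one edge of every layer. Use the two-body solution near each vertex and the common line along each edge. This gives one world line for each chain, and there are $N$ chains modulo $\Pi$. We must exclude any further interaction.

Extend $u$ affinely along the edges. Any two points $P,P'$ of the reference network are joined within it by a path of length at most $C|P-P'|$. Hence, for small $\delta$, the map $\Phi={\rm id}+u$ satisfies

$$
|\Phi(P)-\Phi(P')|\ge\tfrac12|P-P'|.
$$

Each world line stays within $C\sigma$ of the image of its chain.

Suppose that two particles are within distance $2\sigma$ at time $t$. The corresponding points of their chains are then within $C\sigma$ of each other. Different chains have no common edge, so both points are within $C\sigma$ of a common vertex $a$. Thus these are the two particles that meet at $a$, and $|t-T_a|\le C\sigma$. Their interaction is already included, so Newton's equations hold.

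The total energy and momentum at any time are sums over a set of edges cutting the quotient network. By (3.3), they equal $Nv^2/2$ and zero. ∎

### The linear problem

Put $A_e=\tau_e^{-1}D_e^{\rm T}D_e$. Equation (3.2) gives

$$
S=AG-F,\qquad F=(f^0,0)-\tau^{-1}D^{\rm T}f. \tag{3.4}
$$

Take the Fourier transform in the cell variable, with dual variable $\kappa=(\kappa_0,\kappa')$. The gradient has a symbol $\nabla(\kappa)$ acting on four vectors $u_0,\dots,u_3\in\mathbb C^3$. Its components are

$$
u_{k+1}-u_k,\qquad\lambda_ku_{k+1}-u_k\qquad(0\le k\le3), \tag{3.5}
$$

where $u_4=e^{i\kappa_0}u_0$ and $\lambda_k=e^{i\kappa'\cdot c_k}$.

**Lemma 3.7.** *The matrix $D\nabla(\kappa)$ is injective for $\kappa\ne0$. The symbol*

$$
\hat M(\kappa)=\nabla(\kappa)\big(\nabla(\kappa)^*A\nabla(\kappa)\big)^{-1}\nabla(\kappa)^*
$$

*satisfies the hypothesis of Theorem 2.1. It equals a constant matrix $\hat M_0$ when $\kappa'=0$ and $\kappa_0\ne0$.*

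*Proof.* Suppose that $D\nabla(\kappa)u=0$. Then the two vectors in (3.5) are multiples of $(1,-v_k)$ and $(1,v_k)$, respectively. If $\lambda_k=1$, this gives $u_{k+1}=u_k$. If $\lambda_k\ne1$, subtraction shows that $\xi_{k+1}$, and hence $\xi_k$, is parallel to $v_k$.

When $\kappa'=0$ we get $u_0=\dots=u_4$, so $u=0$. When $\kappa'\ne0$, at most one of the three numbers $\lambda_0$, $\lambda_2$ and $\lambda_1=\lambda_3=\lambda_0\lambda_2$ equals $1$. Delete from the cyclic list of layers those with $\lambda_k=1$. One of the layers $k=0,2$ remains, and neither of its remaining neighbours has direction parallel to $v_k$. Thus $\xi_k=\xi_{k+1}=0$. Both vectors in (3.5) then vanish, so $u_k=0$. Moreover, $u_j=0$ implies $u_{j+1}=0$, because $u_{j+1}$ is then a multiple of both $(1,-v_j)$ and $(1,v_j)$. Hence $u=0$.

Near the origin write $\kappa=t\omega$ with $|\omega|=1$, and substitute $u_k=U/(it)+w_k$ with $w_0=0$. The gradient becomes a matrix $P(t,\omega)$ acting on $(U,w_1,w_2,w_3)$, smooth up to $t=0$. At $t=0$ its components are

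$$
d_k,\qquad d_k+(\omega'\cdot c_k)U,
$$

where $d_k=w_{k+1}-w_k$ and $w_4=\omega_0U$. In particular, $\sum d_k=\omega_0U$.

We check that $DP(0,\omega)$ is injective. For a vector in its kernel, the components above equal $\alpha_k(1,-v_k)$ and $\beta_k(1,v_k)$. With $U=(\theta,\xi)$, this gives

$$
(\omega'\cdot c_k)\theta=\beta_k-\alpha_k,\qquad(\omega'\cdot c_k)\xi=(\alpha_k+\beta_k)v_k.
$$

If $\omega'=0$, then all $d_k$ vanish, and so does $U$. Otherwise $\xi$ is parallel to two independent vectors, so $\xi=0$ and $\alpha_k=-(\omega'\cdot c_k)\theta/2$. The spatial part of $\sum d_k=\omega_0U$ now gives

$$
\theta\sum_k\tau_k^{-1}(\omega'\cdot c_k)\,c_k=0.
$$

Taking the scalar product with $\omega'$ shows that $\theta=0$. Hence $U$ and all $d_k$ vanish.

It follows that $\hat M=P(P^*AP)^{-1}P^*$ is smooth in $(t,\omega)$ up to $t=0$. This gives the derivative bounds.

Finally, $\hat M(\kappa)$ depends only on the range of $\nabla(\kappa)$. For $\kappa'=0$ and $\kappa_0\ne0$, this range consists of the fields that agree on the two edges of each layer. It is independent of $\kappa_0$. ∎

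Set $\hat M(0)=\hat M_0$. The dual group of $\Gamma$ is a finite union of circles, and $\hat M$ is smooth on each of them. It therefore defines a convolution operator $M$ on $\Gamma$ with summable kernel.

*For bounded $F$ on $\Gamma$, the field $G=MF$ is the gradient of a $\Pi$-periodic function, and $AG-F$ satisfies (3.3).*

To see this, first let $F$ have finite support. By Plancherel's theorem, $G$ has zero circulation along every closed path of the quotient network, and $\nabla^*(AG-F)=0$. The layer sums of $AG-F$ are then independent of the layer. They are square summable, so they vanish. Each of these assertions is a linear relation among finitely many values, so it extends to bounded $F$.

We also need local approximations to $M$ with bounds independent of $n$. Let $K$ be the kernel of $\hat M-\hat M_0$ on $\mathbb Z^3$. Choose a smooth $\zeta\ge0$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. For $l\ge0$ put

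$$
\zeta_l(x)=\zeta(2^{-l}x),\qquad\gamma_l=\frac{\sum\zeta_lK}{\sum\zeta_l},\qquad M_l=\hat M_0+\big(\zeta_l(K-\gamma_l)\big)*\ .
$$

The symbol of $\zeta_lK$ is the convolution of $\hat M-\hat M_0$ with an approximate identity of bounded $L^1$ norm. In particular, $|\gamma_l|\le C2^{-3l}$. Theorem 2.1 gives the following properties.

**(M1)** The operators $M_l$ are uniformly bounded on $\ell^q(\mathbb Z^3)$ for each $1<q<\infty$. The same bounds hold on $\ell^q(\Gamma)$, as one sees by cutting off a periodic field outside a large box.

**(M2)** The kernel of $M_l$ is supported in $|x|\le2^l$. The kernel of $M_l-M_{l-1}$ has sum zero and is bounded by $C2^{-3l}$.

**(M3)** The symbols of $M_l$ are uniformly bounded and converge to $\hat M$ at every point, including $0$.

### An iteration over scales

Let $W=(G,g)$. With $F$ as in (3.4), define

$$
\mathcal K(f,f^0)=\big(MF,\ \tau^{-1}(DMF+f)\big).
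$$

Define $\mathcal K_l$ in the same way, using $M_l$.

Let $\mathcal N(W,s)=(f,f^0)$, computed after projecting the value of $W$ in each cell onto the ball of radius $\delta$. Any solution of

$$
W=\mathcal K\mathcal N(W,s),\qquad\|W\|_\infty\le\delta, \tag{3.6}
$$

satisfies the hypotheses of Lemma 3.6.

The value $\mathcal N(W,s)(x)$ depends only on cells within a fixed distance of $x$. It is Lipschitz in the values of $W$ in those cells, with constant $C\delta$. Moreover,

$$
|\mathcal N(0,s)|\le C\sigma,\qquad|\mathcal N(W,s)-\mathcal N(W,s')|\le C\sigma. \tag{3.7}
$$

By (M1), we can fix $\delta$ so small that all the maps $W\mapsto\mathcal K_l\mathcal N(W,s)$ contract differences by a factor $1/2$, both in $\ell^{16}$ and in $\ell^{16/15}$.

Define

$$
W_0=0,\qquad W_{l+1}=\mathcal K_l\mathcal N(W_l,s),
$$

and

$$
Z_0=W_1,\qquad Z_l=(\mathcal K_l-\mathcal K_{l-1})\mathcal N(W_{l-1},s)\quad(l\ge1).
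$$

The value $Z_l(x)$ depends only on the symbols in $B(x,C_02^l)$, for a fixed $C_0\ge1$. Let $\mathcal B_l(x)$ be the set of symbol arrays for which

$$
|Z_l(x)|>\varepsilon2^{-l/4}.
$$

**Lemma 3.8.** *If $s$ belongs to none of the sets $\mathcal B_l(x)$, then $W_l$ converges uniformly to a field $W$ with $\|W\|_\infty\le C\varepsilon$.*

*Proof.* The difference $\Delta_l=W_{l+1}-W_l$ satisfies

$$
\Delta_l=\mathcal K_l\big(\mathcal N(W_l,s)-\mathcal N(W_{l-1},s)\big)+Z_l.
$$

Lift the fields to $\mathbb Z^3$. For balls $B_r$ centred at any fixed cell $x$,

$$
\|\Delta_l\|_{\ell^{16}(B_r)}\le\tfrac12\|\Delta_{l-1}\|_{\ell^{16}(B_{r+2^l+C})}+\|Z_l\|_{\ell^{16}(B_r)}.
$$

Iterate this inequality starting from $r=0$. All radii are at most $C2^l$, so

$$
|\Delta_l(x)|\le C\varepsilon\,2^{3l/16}\sum_{j=0}^l2^{j-l}2^{-j/4}\le C\varepsilon\,2^{-l/16}.
$$

Summing over $l$ proves the lemma. ∎

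Fix $\varepsilon$ so that this bound for $\|W\|_\infty$ is at most $\delta$.

### Selection of the symbols

A random field on $\Gamma$ is an *$R$-factor* of an independent, identically distributed field $\omega$ if its value at $x$ is a function of $\omega|_{B(x,R)}$, given by a translation-invariant rule.

**Lemma 3.9.** *Let $\sigma/\varepsilon$ be small. If $s$ is an $R$-factor with $R\ge1$, then*

$$
\mathbb P\big(s\in\mathcal B_l(x)\big)\le C\exp(-2^{l/8})\qquad\text{for }l\ge1\text{ with }2^l\ge R^{24}.
$$

*Proof.* The field $\mathcal N(W_{l-1},s)$ is stationary, so (M2) gives $\mathbb EZ_l(x)=0$.

Changing one variable $\omega(y)$ changes the symbols in at most $CR^3$ cells. By (3.7) and the contraction property, it changes every $W_j$, and every $\mathcal N(W_j,s)$, by at most $C\sigma R^3$ in $\ell^{16/15}(\Gamma)$.

Let $V$ be the number of points of $B(x,C_02^l+R)$. Then $Z_l(x)$ depends on at most $V$ variables. Also $V\ge2^l$, because the time direction of $\Gamma$ is infinite.

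A point of $\Gamma$ has at most $C2^{3l}/V$ lifts in a ball of radius $2^l$ in $\mathbb Z^3$. Indeed, $j$ such lifts, translated by shortest representatives of the $V$ points of $B(0,C_02^l+R)$, give $jV$ distinct points in a ball of radius $C2^l$. By (M2), the kernel of $\mathcal K_l-\mathcal K_{l-1}$ on $\Gamma$ is therefore bounded by $C/V$. Its support has at most $V$ points, so its $\ell^{16}$ norm is at most $CV^{-15/16}$.

By Hölder's inequality, each variable changes $Z_l(x)$ by at most $C\sigma R^3V^{-15/16}$. The sum of the squares of these bounds is at most

$$
C\sigma^2R^6V^{-7/8}\le C\sigma^22^{-5l/8}.
$$

Theorem 2.2, applied to each component, bounds the probability by $C\exp\big(-C^{-1}(\varepsilon/\sigma)^22^{l/8}\big)$. ∎

The next lemma uses the resampling table and witness argument of [13]. Part (ii) is a form of the distribution estimate of [7]. We give the proof because we need an output of bounded range which respects translations.

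**Lemma 3.10.** *Let $\omega$ be independent and identically distributed on $\Gamma$. Let $\mathcal A(x)$ be the translates of an event determined by $\omega|_{B(0,r)}$ and of probability at most $p$, where $r$ is a large integer. Let $r'\ge r^6$ and $Q=(r')^4$, and assume that $Qp\le1/2$. There is an $r^6$-factor $\tilde\omega$ of $\omega$ and additional independent variables with the following properties.*

*(i) With probability at least $1-2Qp$, the fields $\tilde\omega$ and $\omega$ agree on $B(x,r')$.*

*(ii) $\mathbb P(\tilde\omega\in\mathcal D)\le2\,\mathbb P(\omega\in\mathcal D)$ for every event $\mathcal D$ determined by $B(x,r')$.*

*(iii) $\mathbb P(\tilde\omega\in\mathcal A(x))\le2(Qp)^k+Qe^{-r/(Ck)}$ for $1\le k\le r$.*

*Proof.* Perform $T=r^4$ rounds, starting from $\omega$. In each round, every site is independently active with probability $1/|B(0,2r)|$. An active site is *inspected* if there is no other active site within distance $2r$. An inspected site $y$ *fires* if $\mathcal A(y)$ currently holds. All variables in $B(y,r)$ are then replaced by fresh ones. Simultaneous firings have disjoint balls.

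The fresh values are read from a table of independent copies of $\omega$: the $j$th replacement at a site uses the $j$th copy. Let $\tilde\omega$ be the final field. Dependence spreads by at most $3r$ per round, so $\tilde\omega$ is an $r^6$-factor.

Define the *history* of $U=B(x,r')$ as the smallest set of firings with two properties. It contains every firing whose ball meets $U$. With each firing, it contains all earlier firings whose balls meet the ball of that firing. The history lies among the pairs (site, round) with site in $B(x,2r')$. There are at most $Q$ such pairs.

Fix a possible history with $h$ elements. It determines the table entries tested by each of its firings, and the entries that form $\tilde\omega|_U$. These $h+1$ sets of entries are disjoint. Hence this history and the event $\tilde\omega\in\mathcal D$ occur together with probability at most $p^h\,\mathbb P(\omega\in\mathcal D)$. Summing over histories gives

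$$
\mathbb P\big(\tilde\omega\in\mathcal D\text{ and the history has at least }k\text{ elements}\big)\le2(Qp)^k\,\mathbb P(\omega\in\mathcal D). \tag{3.8}
$$

The case $k=0$ is (ii). The case $k=1$, with $\mathcal D$ the whole space, gives (i).

For (iii), put $I=\lfloor T/k\rfloor$. A given site is inspected with probability at least $1/(Cr^3)$ in each round, independently of other rounds. Outside an event of probability $Qe^{-r/(Ck)}$, every site of $B(x,2r')$ is therefore inspected during any $I$ consecutive rounds.

Assume this, and suppose that $\mathcal A(y)$ holds after round $t\ge I$, where $y\in B(x,2r')$. Some firing whose ball meets $B(y,r)$ must have occurred in the last $I$ rounds. Otherwise $\mathcal A(y)$ held throughout those rounds, and $y$ would have fired when inspected. The site of that firing had its own event just before it fired, so the argument can be repeated. Starting from $\mathcal A(x)$ after round $T$, we obtain $k$ firings in the history. Now (3.8) proves (iii). ∎

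**Proposition 3.11.** *For small $\sigma$ and every $n$, there are random symbol arrays $s$ and $s^0$ on $\Gamma$ with the following properties. The symbols of $s^0$ are independent and uniform, $\mathbb P(s_a\ne s_a^0)\le1/8$ for every $a$, and (3.6) has a solution for almost every $s$.*

*Proof.* Choose a large integer $R_0$, independent of $n$ and $\sigma$, and put $R_{j+1}=R_j^{312}$. We construct $R_j^{1/24}$-factors $s^j$ such that

$$
\mathbb P\Big(s^j\in\bigcup_{2^l\le R_j}\mathcal B_l(x)\Big)\le R_{j+1}^{-9}. \tag{3.9}
$$

Start with independent uniform symbols $s^0$. For the finitely many $l$ with $2^l\le R_0$, the definition of the iteration and (3.7) give $\|Z_l\|_\infty\le C(R_0)\sigma$. For small $\sigma$, the event in (3.9) is thus empty when $j=0$.

Suppose that $s^j$ is a factor of $\omega$. Apply Lemma 3.10 to the event in (3.9), viewed as an event for $\omega$, with

$$
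r=R_j^2,\qquad r'=R_{j+1}^2,\qquad p=R_{j+1}^{-9}.
$$

Then $Qp=R_{j+1}^{-1}$. Obtain $s^{j+1}$ by applying the rule for $s^j$ to $\tilde\omega$. It is a factor of the enlarged independent field, of radius at most $R_j^{13}=R_{j+1}^{1/24}$.

For the scales $2^l\le R_j$, use Lemma 3.10(iii) with $k=2809$. For $R_j<2^l\le R_{j+1}$, apply Lemma 3.9 to $s^j$ and then use Lemma 3.10(ii). The probability in (3.9) at stage $j+1$ is at most

$$
2R_{j+1}^{-2809}+R_{j+1}^8e^{-R_j^2/C}+C\sum_{2^l>R_j}e^{-2^{l/8}}.
$$

For large $R_0$ this is at most $R_{j+1}^{-2808}=R_{j+2}^{-9}$. This completes the induction.

By Lemma 3.10(i), the symbols of $s^{j+1}$ and $s^j$ in a given cell differ with probability at most $2/R_{j+1}$. The sum of these probabilities is at most $1/8$ for large $R_0$. Hence $s^j$ converges almost surely, cell by cell, to a stationary array $s$ with $\mathbb P(s_a\ne s_a^0)\le1/8$.

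Each $\mathcal B_l(x)$ depends on finitely many symbols. By (3.9), $s$ almost surely avoids all these sets. Lemma 3.8 gives a stationary limit $W$ with $\|W\|_\infty\le\delta$.

It remains to pass to the limit in $W_{l+1}=\mathcal K_l\mathcal N(W_l,s)$. By (M3) and the spectral theorem for stationary fields, the operators $\mathcal K_l$ are uniformly bounded in mean square and converge strongly to $\mathcal K$. Since $\mathcal N(W_l,s)\to\mathcal N(W,s)$ uniformly, (3.6) holds almost surely. ∎

### Proofs of the theorems

*Proof of Theorem 3.3.* By (3.1), small density means small $\sigma$. Call an array *realized* if (3.6) has a solution for it. Lemma 3.6 associates an orbit with each realized array.

Modulo $\Pi$, the levels $1,\dots,k$ contain $V=kN/2$ vertices. By Proposition 3.11 and Markov's inequality, $s$ and $s^0$ differ at no more than $V/4$ of them with probability at least $1/2$. The number of patterns that realized arrays exhibit on these levels is therefore at least

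$$
\frac{2^{V-1}}{\sum_{j\le V/4}\binom Vj}\ge\frac12e^{V/8}. \tag{3.10}
$$

Choose one orbit for each pattern. Normalize it by $T_{(0,0)}=0$, and label its particles by their edges in layer $0$. Edge durations are at most $3$. All collisions on levels $0,\dots,k$ therefore take place during the interval

$$
I_k=[-Cn,\ 3k+Cn].
$$

Divide the orbits into classes within which corresponding collision times on level $0$ differ by at most $\sigma$. The number of classes can be bounded in terms of $n$ and $\sigma$, independently of $k$.

We claim that two orbits of one class which remain $\eta$-close on $I_k$ have the same pattern, provided that $\eta>0$ is small in terms of $\sigma$. Argue by induction on the level. Suppose that each particle leaves level $j-1$ along the same edge in both orbits, and that the collision times on that level differ by at most $C_1\sigma$. The same two particles then arrive at a vertex $a$ of level $j$, and

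$$
|T_a-T_a'|\le C_1\sigma+2\delta.
$$

In the first orbit these particles are within distance $\sigma$ at some time $t$ with $|t-T_a|\le C\sigma$. In the second orbit they are then within $2\sigma$. By the proof of Lemma 3.6, $t$ is within $C\sigma$ of a collision time of this pair in the second orbit. For small $\delta$ and $\sigma$, that time can only be $T_a'$. Hence $|T_a-T_a'|\le C_1\sigma$, with $C_1$ fixed in advance.

The relative angular momentum of the pair at time $t$ is $-\sigma b|w|$. Here $b$ is within $C\delta$ of $\pm b_{s_a}$, with the same sign in both orbits, and $|w|$ is within $C\delta$ of $2v$. Since $b_1\ne b_2$, closeness of the orbits forces the two symbols at $a$ to agree. The particles then leave along the same edges. This proves the claim.

By (3.10), the rescaled flow has entropy at least

$$
\lim_{k\to\infty}\frac{kN/16}{3k+Cn}=\frac N{48}.
$$

Returning to the original units gives

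$$
h_{\rm top}\ge\frac{\sigma N}{48}=\frac{\sqrt{E\rho\sin2\chi}}{24}\,N. \tag{3.11}
$$

∎

*Proof of Theorem 3.2.* Choose $E_1\in(0,E]$ with $2E_1\notin\mathcal C$. Let $m$, $\rho_1$ and $c_1$ be the constants of Theorem 3.3 for $E_1$. We may assume that $\rho_1\le1/8$. For large $L$, choose $N_1=mn^2$ between $\rho_1L^2/4$ and $\rho_1L^2$. The planar system of $N_1$ particles has entropy at least $c_1\sqrt{\rho_1}\,N_1/2$.

The $d$-dimensional torus contains $\lfloor L/2\rfloor^{d-2}$ parallel two-dimensional tori at mutual distance at least $2$. Particles moving in one of them remain there and do not interact with particles in the others.

Put $\rho_0=2^{-d-1}\rho_1$ and $j=\lfloor(N-2)/N_1\rfloor$. For $\rho\le\rho_0$ and large $N$, at least $j+2$ planes are available, and $jN_1\ge N/2$. Place a planar system with energy $N_1E_1$ and momentum zero in each of $j$ planes.

Between $2$ and $N_1+1$ particles remain. Divide them into two nonempty groups, and place each group in a further plane, on a grid of spacing at least $2$. Let both groups translate rigidly in their planes, with total momentum zero and total energy $NE-jN_1E_1>0$.

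The set $\{H=NE,\ \sum p_i=0\}$ now contains the product of the $j$ planar systems with a translation flow. Additivity of entropy gives

$$
h_{\rm top}\ge\tfrac12c_1\sqrt{\rho_1}\,jN_1\ge\tfrac14c_1\sqrt{\rho_1}\,N.
$$

∎

## 4 Example

For soft spheres the constants $m$ and $c$ in Theorem 3.3 can be made explicit. Suppose that $\phi$ satisfies (A1), tends to $+\infty$ at the origin, and obeys

$$
\phi'<0,\qquad(r\phi')'\ge0\qquad\text{on }(0,1). \tag{4.1}
$$

One such potential, with a core of order $r^{-12}$, is

$$
\phi(r)=\int_r^1t^{-13}\exp\Big(-\frac1{1-t}\Big)dt\qquad(0<r<1).
$$

**Proposition 4.1.** *Let $d=2$ and assume (4.1). For every $E>0$ there is $\rho_0>0$ such that*

$$
h_{\rm top}\ge\frac{\sqrt{E\rho}}{24}\,N
$$

*whenever $N=4n^2$ and $\rho\le\rho_0$.*

*Proof.* Here $\mathcal C=\{0\}$, and $\psi'>0$ wherever $\psi\ge0$. Put

$$
\nu=\frac{-r\phi'(r)}{2(v^2-\phi(r))},
$$

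and regard $\nu$ as a function of $y=\sqrt{\psi(r)}$. Since $d\log y/d\log r=1+\nu$, formula (2.2) becomes

$$
\Theta(b)=2\int_1^\infty\frac{\nu(bt)}{1+\nu(bt)}\,\frac{dt}{t\sqrt{t^2-1}}.
$$

By (4.1), $\nu$ has negative derivative on $0<y<1$. It tends to infinity as $y\to0$ and vanishes for $y\ge1$. Hence $\Theta$ decreases from $\pi$ to $0$ on $(0,1)$, with nonzero derivative.

Choose $b_1>0$ with $\Theta(b_1)=\pi/4$ and $b_2<0$ with $\Theta(b_2)=-3\pi/4$. These satisfy Lemma 3.5 with $\chi=\pi/4$. Thus $n_1=n_2=1$ and $m=4$, and (3.11) gives the result. ∎

**Remark 4.2.**

(i) Attraction is allowed. Let

$$
\phi(r)=\big((a/r)^{12}-(a/r)^6\big)\zeta(r),\qquad0<a<1,
$$

where $\zeta\ge0$ is smooth, equals $1$ on $[0,a]$ and vanishes on $[1,\infty)$. This truncated Lennard-Jones potential has no positive critical value. Theorems 3.2 and 3.3 therefore apply at every $E>0$.

(ii) For the bounded potential $\phi(r)=\exp(-1/(1-r^2))$, $r<1$, Proposition 3.1 also applies. For $d\ge3$, every $E>0$ and every small density, we obtain $cN\le h_{\rm top}\le CN$ for all large $N$.
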